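\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\bId}{\overline{\mathrm{Id}}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Lext}{\mathcal{L}'^{,\mathrm{ext}}}
\newcommand{\Rig}{\mathcal{R}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\yk}{\tilde y^{(k)}}
\newcommand{\Qrel}{Q_{\rm cell}^{\rm rel}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the bending-torsion $\Gamma$-limit\\ for ultrathin atomistic rods}
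\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives an elementary proof of the theorem of Schmidt and Zeman that
identifies the $\Gamma$-limit, in the bending-torsion regime, of a crystalline
rod with a fixed number of atomic fibres. We view the rod as a chain of slabs,
each made of two consecutive atomic slices. Neighbouring slabs share a slice,
and the identity expressing this yields both compactness and the form of the
limiting strain. An explicit formula gives a recovery sequence for every
configuration of finite energy. Neither the geometric rigidity theorem nor any
result of continuum rod theory is used.
\end{abstract}

\section{Introduction}

A nanowire may measure only a few atoms across. A large share of its atoms then
lies on the surface, and its resistance to bending and twisting need not be
determined by the elastic constants of the bulk material. It is therefore
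natural to start from the interatomic energy and ask which rod theory it
produces.

For a continuous body, the answer is a nonlinear theory of inextensible rods of
Kirchhoff type. Mora and M\"uller \cite{MM} derived it from three-dimensional
elasticity by $\Gamma$-convergence, using the geometric rigidity theorem of
Friesecke, James and M\"uller \cite{FJM}. The passage from atoms to thin
continua was proposed in \cite{FJ} and carried out for the bending of plates in
\cite{S06,BrS}. For \emph{ultrathin rods}, whose cross section contains a fixed
number of atoms, the limit was found by Schmidt and Zeman
\cite[Theorem~3.1]{SZ}; see also \cite{Zeman}, and \cite{SZb} for brittle rods.
With interatomic distance $1/k$, the rescaled energies $kE^{(k)}$ converge to
\[
\frac12\int_0^L\Qrel(R^\top\partial_1R)\md x_1 ,
\]
where $R$ is the orthonormal frame of the deformed rod. The quadratic form
$\Qrel$ is given by a discrete minimization and contains surface terms and an
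\emph{ultrathin correction}.

In the present article we reprove this theorem, the main result of \cite{SZ}.
The original argument passes through the continuum. It extends deformations to
ghost atoms with controlled rigidity, applies \cite{FJM} and \cite{MM} to their
interpolations, and then reconstructs the longitudinal and transversal parts of
the discrete strain separately. We stay on the lattice and rely on three
observations.
\begin{enumerate}
\item A slab has a fixed number of atoms. Its rigidity thus follows from the
fact that a rotation is determined by two of its columns.
\item Writing the common slice of two neighbouring slabs in the frames of both
gives identity \eqref{eq:key}. It bounds the increments of the frames, and its
weak limit is exactly the constraint in the minimization defining $\Qrel$.
\item A step function of mesh $1/k$ that is bounded in $L^2$ is $O(\sqrt k)$
uniformly. Hence the energy can be Taylor expanded everywhere. This makes
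truncation unnecessary in the lower bound and smoothing unnecessary in the
upper bound for configurations of finite energy.
\end{enumerate}

Several ingredients have precedents. The general plan of comparing neighbouring
rotations and taking weak limits of the strain in a moving frame is that of
\cite{FJM,MM}. A shift relating the two halves of a cell occurs in
\cite[Proposition~3.2]{SZ}; here it is applied to whole slices and replaces the
rest of that proposition as well. Rigidity estimates for single cells and their
propagation through a lattice are standard, see \cite{CDKM,S06,S09,LPS}. That
every cell is nearly rigid at this energy scale is noted in \cite{BrS} and
\cite[Section~4.1]{SZ}, where it serves to weaken growth conditions. The
decomposition into centre line, rotation and warping is classical \cite{MM,BG},
and cell problems on one repeating unit of a rod underlie the helical
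Cauchy--Born rule \cite{KKG,VK}. Related $\Gamma$-limits for polygonal curves
can be found in \cite{EGW,DHJ}.

Section~\ref{sec:not} describes the model and proves compactness.
Section~\ref{sec:U} contains the $\Gamma$-convergence Theorem~\ref{thm:Gamma}
and its proof. We state explicitly one nondegeneracy condition that is used in
\cite{SZ} without being listed, and without which the theorem is false
(Remark~\ref{rem:gap}). The companion result \cite[Theorem~4.1]{SZ} on rods
with a diverging number of fibres is not treated here.

\section{Notation, model assumptions}\label{sec:not}

\subsection{Basics}

We write points of $\R^3$ as $x=(x_1,x')$ and use Euclidean norms on all
finite-dimensional spaces. Constants $C$ do not depend on $k$ or on the index
$n$ of a slab. A \emph{rigid motion} is a map $x\mapsto c+Rx$ with $c\in\R^3$
and $R\in\SO$.

\begin{lemma}\label{lem:square}
If two rigid motions with rotations $R$ and $\tilde R$ differ by at most
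$\delta$ at the four corners of a face of a unit cube of $\Z^3$, then
$|R-\tilde R|\le5\delta$.
\end{lemma}
\begin{proof}
Taking differences along the edges of the face gives
$|(R-\tilde R)e_j|\le2\delta$ for two indices $j$. The remaining column of a
rotation is the cross product of these two, taken in cyclic order, so the
remaining columns of $R$ and $\tilde R$ differ by at most $4\delta$.
\end{proof}

\subsection{Discrete model}

The model is that of \cite{SZ}. Fix $L>0$ and a finite nonempty set
$\Lat'\subset(\frac12+\Z)^2$ for which the cross section
\[
S=\operatorname{Int}\bigcup_{x'\in\Lat'}\bigl(x'+[-\tfrac12,\tfrac12]^2\bigr)
\]
is connected. Any two of these squares are then joined by a chain of squares in
which consecutive members share an edge. Put $\Lat=\bar S\cap\Z^2$, and assume
that $\Lat'$ contains the centre of each unit square with all corners in
$\Lat$. Let
\[
\Lat^{\rm ext}=\Lat+\{-1,0,1\}^2,\qquad \Lext=\Lat'+\{-1,0,1\}^2 .
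\]

For large $k\in\N$ set $N=\lfloor kL\rfloor$, $L_k=N/k$ and
$I_n=[\frac nk,\frac{n+1}k)$. A \emph{deformation} is a map
$y^{(k)}\colon\frac1k(\{0,\dots,N\}\times\Lat)\to\R^3$. In atomic units it
becomes $\hat y^{(k)}(\hat x)=ky^{(k)}(\hat x/k)$. The $n$-th \emph{slice} is
$\{n\}\times\Lat$. The $n$-th \emph{slab}, $0\le n<N$, consists of the slices
$n$ and $n+1$, and its \emph{cubes} are the unit cubes centred at
$(n+\frac12,x')$, $x'\in\Lat'$. The corners of a cube are numbered according to
\[
\bId=(\zf^1|\cdots|\zf^8)=\frac12
\begin{pmatrix}
-1&-1&-1&-1&1&1&1&1\\
-1&-1&1&1&-1&-1&1&1\\
-1&1&1&-1&-1&1&1&-1
\end{pmatrix},
\]
and the deformed cell with centre $\hat x$ is
$\vec y^{\,(k)}(\hat x)=(\hat y^{(k)}(\hat x+\zf^i))_{i=1}^8\in\R^{3\times8}$.
The translations and the rigid cells form the sets
\[
V_0=\{(c|\cdots|c);\;c\in\R^3\},\qquad \Rig=\{R\,\bId;\;R\in\SO\}+V_0 .
\]

\subsection{Rescaling and interpolation}\label{sec:inter}

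Interpolation serves only to state the mode of convergence. At the centre of
each cube and of each face, let $\hat y^{(k)}$ be the mean of its values at the
corresponding corners. Extend it affinely to the 24 tetrahedra spanned by the
centre of the cube, the centre of a face and an edge of that face. Then put
\[
\yk(x)=\tfrac1k\hat y^{(k)}(kx_1,x'),\qquad
\nabla_k\yk=(\partial_1\yk\,|\,k\partial_2\yk\,|\,k\partial_3\yk),
\]
so that $\nabla_k\yk(x)=\nabla\hat y^{(k)}(kx_1,x')$. The interpolation is the
same linear operation on every cube, and it reproduces affine maps. Hence, for
every affine map $a$,
\begin{equation}\label{eq:interp}
|\nabla\hat y^{(k)}-\nabla a|\le C\max_{\text{corners}}|\hat y^{(k)}-a|
\quad\text{a.e.\ in each cube.}
\end{equation}

This defines $\yk$ on $\Omega_k=(0,L_k)\times S$. To cover
$\Omega=(0,L)\times S$, one extends $\hat y^{(k)}$ to a ghost slice
$\{N+1\}\times\Lat$ that carries no energy. In the lower bound these extra
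values may be arbitrary. In the upper bound we allow any rule of extension
under which $\nabla_k\yk$ stays bounded on $\Omega$ whenever it stays bounded
on $\Omega_k$. By \eqref{eq:interp}, repeating the last slice is such a rule.
The scheme chosen in \cite[Section~2.3]{SZ} is another.

We say that $y^{(k)}$ \emph{converges to}
$(y,d_2,d_3)\in L^2((0,L);\R^3)^3$ if
\[
\yk\to y,\qquad k\partial_2\yk\to d_2,\qquad k\partial_3\yk\to d_3
\qquad\text{in }L^2(\Omega;\R^3).
\]

\subsection{Elastic energy}

We are given Borel functions $W_{\rm cell}$, $W_{\rm surf}(\tf,\cdot)$,
$W_{\rm end}(\tf,\cdot)\colon\R^{3\times8}\to[0,\infty)$ for
$\tf\subset\{1,\dots,8\}$. Each of them, denoted by $W$, vanishes on $\Rig$, is
of class $C^2$ near $\Rig$, and satisfies
\begin{enumerate}
\item[(E1)] $W(R\vec y+\vec c)=W(\vec y)$ for all $R\in\SO$ and $\vec c\in V_0$.
\end{enumerate}
The functions $W_{\rm surf}(\tf,\cdot)$ and $W_{\rm end}(\tf,\cdot)$ depend
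only on the columns with index in $\tf$. The bulk energy also satisfies:
\begin{enumerate}
\item[(E2)] $W_{\rm cell}$ vanishes only on $\Rig$;
\item[(E3)] $\nabla^2W_{\rm cell}(\bId)$ is positive definite on
$(V_0+\R^{3\times3}_{\rm skew}\bId)^\perp$;
\item[(E4)] $\liminf W_{\rm cell}(\vec y)/|\vec y|^2>0$ as $|\vec y|\to\infty$
in $V_0^\perp$;
\item[(E5)] $\inf\{W_{\rm cell}(\vec y);\;\dist(\vec y,\Rig)\ge\delta\}>0$ for
every $\delta>0$.
\end{enumerate}

Let $\tf(\hat x)$ be the set of $i$ with
$\hat x+\zf^i\in\{0,\dots,N\}\times\Lat$. Put
$W_{\rm tot}(x',\cdot)=W_{\rm cell}$ for $x'\in\Lat'$ and
$W_{\rm tot}(x',\cdot)=W_{\rm surf}(\tf(\frac12,x'),\cdot)$ for
$x'\in\Lext\setminus\Lat'$. The total energy is
\begin{align*}
E^{(k)}(y^{(k)})
={}&\sum_{n=0}^{N-1}\sum_{x'\in\Lext}
W_{\rm tot}\bigl(x',\vec y^{\,(k)}(n+\tfrac12,x')\bigr)\\
&+\sum_{\hat x\in\{-\frac12,N+\frac12\}\times\Lext}
W_{\rm end}\bigl(\tf(\hat x),\vec y^{\,(k)}(\hat x)\bigr).
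\end{align*}
Columns that do not correspond to atoms of the rod may be filled arbitrarily.
We write $Q_{\rm tot}(x',H)=\nabla^2W_{\rm tot}(x',\bId)[H,H]$.

\begin{rem}\label{rem:gap}
If $W_{\rm cell}$ is lower semicontinuous, (E5) follows from (E1), (E2) and
(E4). It is not listed in \cite{SZ}, but it follows from the inequality in
\cite[Lemma~2.3]{SZ}, on which the proof there rests. So it excludes no energy
to which that proof applies. (In \cite{SZb} a quadratic lower bound is assumed
outright.)

For merely Borel functions, (E5) cannot be dropped. Let $L=1$,
$W_{\rm surf}=W_{\rm end}=0$ and $F_j=\operatorname{diag}(2+\frac1j,1,1)$. Set
$W_{\rm cell}=j^{-3}$ on the rigid copies of $F_j\bId$, $j\in\N$, and
$W_{\rm cell}=\dist^2(\cdot,\Rig)$ elsewhere. Then (E1)--(E4) hold. The
deformations $y^{(k)}(x)=F_kx$ have $kE^{(k)}(y^{(k)})=\#\Lat'/k\to0$ and
converge to the stretched rod $(2x_1e_1,e_2,e_3)$, contrary to
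Theorem~\ref{thm:Gamma}(i). Once (E5) is assumed, (E4) is not needed.
\end{rem}

\begin{lemma}\label{lem:cell}
There is $\eta>0$ such that $\dist^2(\vec y,\Rig)\le CW_{\rm cell}(\vec y)$
whenever $W_{\rm cell}(\vec y)\le\eta$.
\end{lemma}
\begin{proof}
By (E1) we may assume that $\bId$ is a point of $\Rig$ nearest to $\vec y$.
Then $H=\vec y-\bId$ is orthogonal to the tangent space
$V_0+\R^{3\times3}_{\rm skew}\bId$. By (E5), $|H|$ is small if $\eta$ is small.
Taylor's formula and (E3) now give $W_{\rm cell}(\bId+H)\ge|H|^2/C$.
\end{proof}

\subsection{Slabs and their frames}

Let $X$ be the finite-dimensional space of maps $\Lat\to\R^3$. Matrices act on
$X$ pointwise, and vectors of $\R^3$ are regarded as constant maps. The
reference slice and the deformed slices are the elements
\[
P(p)=(0,p)^\top,\qquad Y_n(p)=\hat y^{(k)}(n,p)\qquad(p\in\Lat).
\]
For $u,v\in X$ and $x'\in\Lext$ put $p_i=x'+(\zf^i)'$. Let $[u,v]_{x'}$ be the
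matrix with columns $u(p_1),\dots,u(p_4),v(p_5),\dots,v(p_8)$, where a column
is $0$ if $p_i\notin\Lat$. Define
\[
w(u,v)=\sum_{x'\in\Lext}W_{\rm tot}\bigl(x',\bId+[u,v]_{x'}\bigr),\qquad
q(u,v)=\sum_{x'\in\Lext}Q_{\rm tot}\bigl(x',[u,v]_{x'}\bigr).
\]
Thus $w(u,v)$ is the energy of a slab with slices $P+u$ and $P+e_1+v$.
Similarly, let $w_-(u)$ be the sum of the $W_{\rm end}$-terms for a first slice
$P+u$, and $w_+(v)$ the sum of those for a last slice $P+e_1+v$. The functions
$w$ and $w_\pm$ are independent of $k$, nonnegative, $C^2$ near the origin and
zero there. Hence $q\ge0$ and, near the origin,
\begin{equation}\label{eq:taylor}
w(u,v)=\tfrac12q(u,v)+o(|u|^2+|v|^2),\qquad w_\pm(u)\le C|u|^2 .
\end{equation}

A \emph{framing} of $y^{(k)}$ is a choice of $R_n\in\SO$, $c_n\in\R^3$ and
$u_n,v_n\in X$, $0\le n<N$, such that
\begin{equation}\label{eq:frame}
Y_n=c_n+R_n\bigl(P+\tfrac1ku_n\bigr),\qquad
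Y_{n+1}=c_n+R_n\bigl(P+e_1+\tfrac1kv_n\bigr).
\end{equation}
In other words, $u_n/k$ and $v_n/k$ measure the deviation of the $n$-th slab
from the rigid motion $r_n(\hat x)=c_n+R_n(\hat x-ne_1)$. By (E1),
\begin{equation}\label{eq:chain}
E^{(k)}(y^{(k)})=\sum_{n=0}^{N-1}w\bigl(\tfrac1ku_n,\tfrac1kv_n\bigr)
+w_-\bigl(\tfrac1ku_0\bigr)+w_+\bigl(\tfrac1kv_{N-1}\bigr).
\end{equation}
Let $(R^{(k)},u^{(k)},v^{(k)})$ be the step function equal to $(R_n,u_n,v_n)$
on $I_n$, $n<N$, and to $(R_{N-1},0,0)$ on $[L_k,L]$. We call a sequence of
framings \emph{bounded} if $u^{(k)}$ and $v^{(k)}$ are bounded in
$L^2((0,L);X)$.

\begin{lemma}\label{lem:bounded}
For a bounded sequence of framings,
\begin{gather}
\max_n\tfrac1k(|u_n|+|v_n|)\le Ck^{-1/2},\label{eq:small}\\
\|\nabla_k\yk-R^{(k)}\|_{L^\infty(\Omega_k)}\le Ck^{-1/2},\label{eq:grad}\\
k\sum_{n=0}^{N-1}w\bigl(\tfrac1ku_n,\tfrac1kv_n\bigr)
=\frac12\int_0^Lq(u^{(k)},v^{(k)})\md x_1+o(1).\label{eq:energy}
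\end{gather}
\end{lemma}
\begin{proof}
Boundedness means $\frac1k\sum_n(|u_n|^2+|v_n|^2)\le C$, which gives
\eqref{eq:small}. Then \eqref{eq:grad} is \eqref{eq:interp} with $a=r_n$. By
\eqref{eq:small} the expansion \eqref{eq:taylor} holds uniformly in $n$, so the
error in \eqref{eq:energy} is $o(1)\cdot\frac1k\sum_n(|u_n|^2+|v_n|^2)=o(1)$.
\end{proof}

\subsection{Compactness of low-energy sequences}

\begin{thm}\label{thm:comp}
If $kE^{(k)}(y^{(k)})\le C$, then along a subsequence there are bounded
framings such that
\[
R^{(k)}\to R\text{ uniformly},\qquad
(u^{(k)},v^{(k)})\rightharpoonup(u,v)\text{ in }L^2((0,L);X\times X).
\]
Moreover, $R\in H^1((0,L);\SO)$ and, for some $g\colon(0,L)\to\R^3$,
\begin{equation}\label{eq:constraint}
v=u+(R^\top\partial_1R)P+g\quad\text{a.e.\ in }(0,L).
\end{equation}
\end{thm}
\begin{proof}
1. \emph{One slab.} Let $\varepsilon_n^2$ be the sum of $W_{\rm cell}$ over the
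cubes of the $n$-th slab, so that $\sum_n\varepsilon_n^2\le C/k$. For large
$k$, Lemma~\ref{lem:cell} assigns to each of these cubes a rigid motion that is
within $C\varepsilon_n$ of $\hat y^{(k)}$ at its corners. If two of the cubes
share a face, their motions differ by at most $C\varepsilon_n$ at its corners.
By Lemma~\ref{lem:square} they then differ by at most $C\varepsilon_n$ on the
whole slab, whose diameter is fixed. Any two cubes of the slab are joined by at
most $\#\Lat'$ such steps. So the motion of any one cube, which we take as
$r_n$, is within $C\varepsilon_n$ of $\hat y^{(k)}$ at all atoms of the slab.
Defining $u_n$ and $v_n$ by \eqref{eq:frame}, we get
$|u_n|+|v_n|\le Ck\varepsilon_n$. The framings are bounded, because
\[
\frac1k\sum_n(|u_n|^2+|v_n|^2)\le Ck\sum_n\varepsilon_n^2\le C .
\]

\noindent 2. \emph{Two slabs.} For $0\le n\le N-2$, \eqref{eq:frame} gives two
expressions for $Y_{n+1}$, one from each adjacent slab. Equating them, we find
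\begin{equation}\label{eq:key}
k(R_{n+1}-R_n)P=R_nv_n-R_{n+1}u_{n+1}+b_n,
\end{equation}
where $b_n=k(c_n+R_ne_1-c_{n+1})\in\R^3$ is constant on $\Lat$. Equivalently,
$r_{n+1}-r_n=\frac1k(R_nv_n-R_{n+1}u_{n+1})$ on the common slice. That slice
contains a face of a cube, so Lemma~\ref{lem:square} yields
\[
k|R_{n+1}-R_n|\le C(|v_n|+|u_{n+1}|).
\]
Let $\bar R^{(k)}$ be the piecewise affine function with
$\bar R^{(k)}(n/k)=R_n$, $0\le n<N$, continued as a constant up to $L$. By the
last estimate it is bounded in $H^1$, and by \eqref{eq:small} it is uniformly
within $Ck^{-1/2}$ of $R^{(k)}$. Along a subsequence, $u^{(k)}$ and $v^{(k)}$
converge weakly in $L^2$, and $\bar R^{(k)}\to R$ weakly in $H^1$ and
uniformly. Then also $R^{(k)}\to R$ uniformly, so $R$ takes values in $\SO$.

\noindent 3. \emph{The limit.} Let $\Pi\colon X\to X$ subtract the mean over
$\Lat$. It annihilates $b_n$, so \eqref{eq:key} says that
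\[
\Pi\bigl[(\partial_1\bar R^{(k)})P-R^{(k)}v^{(k)}
+(R^{(k)}u^{(k)})(\cdot+\tfrac1k)\bigr]=0
\quad\text{a.e.\ in }(0,L_k-\tfrac1k).
\]
We have $R^{(k)}v^{(k)}\rightharpoonup Rv$ and
$R^{(k)}u^{(k)}\rightharpoonup Ru$ in $L^2$. The shift by $1/k$ does not affect
the limit, since it can be moved onto a test function in $C_c(0,L)$. Hence
$\Pi[(\partial_1R)P-Rv+Ru]=0$. The expression in brackets is therefore constant
on $\Lat$, and multiplication by $R^\top$ gives \eqref{eq:constraint}.
\end{proof}

\section{The limiting theory for ultrathin rods}\label{sec:U}

\subsection{Gamma-convergence}

For $\alpha\colon\Lat^{\rm ext}\to\R^3$ and $x'\in\Lext$, again with
$p_i=x'+(\zf^i)'$, let
\[
\bar\nabla^{\rm 2d}\alpha(x')
=\Bigl[\alpha(p_i)-\frac14\sum_{j=1}^4\alpha(p_j)\Bigr]_{i=1}^4
\in\R^{3\times4}.
\]
We also need $\sigma=(-1,-1,-1,-1,1,1,1,1)$ and
\[
M=\begin{pmatrix}
0&0&0&0&0&0&0&0\\
1&1&-1&-1&-1&-1&1&1\\
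1&-1&-1&1&-1&1&1&-1
\end{pmatrix}.
\]

\begin{thm}[Schmidt--Zeman {\cite[Theorem~3.1]{SZ}}]\label{thm:Gamma}
Under the assumptions of Section~\ref{sec:not}, $kE^{(k)}$ $\Gamma$-converges
to $E_{\rm ult}$. That is, for all $y\in H^1((0,L);\R^3)$ and
$d_2,d_3\in L^2((0,L);\R^3)$:
\begin{enumerate}
\item[(i)] every sequence $y^{(k)}$ converging to $(y,d_2,d_3)$ satisfies
\[
\liminf_{k\to\infty}kE^{(k)}(y^{(k)})\ge E_{\rm ult}(y,d_2,d_3);
\]
\item[(ii)] some sequence $y^{(k)}$ converging to $(y,d_2,d_3)$ satisfies
\[
\lim_{k\to\infty}kE^{(k)}(y^{(k)})=E_{\rm ult}(y,d_2,d_3).
\]
\end{enumerate}
Here, with $R=(\partial_1y\,|\,d_2\,|\,d_3)$,
\[
E_{\rm ult}(y,d_2,d_3)=
\begin{cases}
\frac12\int_0^L\Qrel(R^\top\partial_1R)\md x_1&\text{if }R\in H^1((0,L);\SO),\\
+\infty&\text{otherwise,}
\end{cases}
\]
and for $A\in\R^{3\times3}_{\rm skew}$,
\begin{multline}\label{eq:Qrel}
\Qrel(A)=\min_{\substack{\alpha\colon\Lat^{\rm ext}\to\R^3\\ g\in\R^3}}
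\sum_{x'\in\Lext}Q_{\rm tot}\Bigl(x',\;
\tfrac12\bigl(A(0,x')^\top+g\bigr)\sigma+\tfrac14AM\\
+\bigl(\bar\nabla^{\rm 2d}\alpha(x')\,\big|\,
\bar\nabla^{\rm 2d}\alpha(x')\bigr)\Bigr).
\end{multline}
\end{thm}

In slab variables, \eqref{eq:Qrel} is the minimum of $q$ under the constraint
\eqref{eq:constraint}.

\begin{lemma}\label{lem:Qrel}
We have
\begin{equation}\label{eq:Qslab}
\Qrel(A)=\min_{u\in X,\;g\in\R^3}q(u,\,u+AP+g).
\end{equation}
The minimum is attained at a pair $(u,g)$ that depends linearly on $A$.
\end{lemma}
\begin{proof}
The $i$-th columns of $\frac12\sigma$ and $\frac14M$ are $\zf^i_1$ and
$\zf^i_1(0,\zf^i_2,\zf^i_3)^\top$, and $p_{i+4}=p_i$ for $i\le4$. So the $i$-th
column of the matrix in \eqref{eq:Qrel} is
\[
\alpha(p_i)+\zf^i_1\bigl(A(0,p_i)^\top+g\bigr)-\frac14\sum_{j=1}^4\alpha(p_j).
\]
The last term is the same in all columns, and by (E1) it does not affect
$Q_{\rm tot}(x',\cdot)$. Neither do the columns with $p_i\notin\Lat$. Since
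$\zf^i_1=-\frac12$ for $i\le4$ and $\zf^i_1=\frac12$ for $i\ge5$, the sum in
\eqref{eq:Qrel} equals $q(u,u+AP+g)$ with $u=\alpha|_\Lat-\frac12(AP+g)$. For
fixed $g$, this $u$ ranges over all of $X$.

As $q\ge0$, we can write $q=|B\,\cdot\,|^2$ with $B$ linear. Thus
\eqref{eq:Qslab} is a linear least-squares problem whose data are linear in
$A$. Its solution of least norm exists and is linear in $A$.
\end{proof}

\begin{rem}
The ultrathin correction $\frac14AM$ needs no separate derivation. It is the
difference between evaluating the linear map $p\mapsto A(0,p)^\top$ at the
corners of a square and evaluating it at the centre.
\end{rem}

\subsection{Proof of the lower bound}

We may pass to a subsequence along which $kE^{(k)}(y^{(k)})$ tends to its lower
limit, assume that this limit is finite, and apply Theorem~\ref{thm:comp}. By
\eqref{eq:grad}, $\nabla_k\yk\to R$ uniformly on $(0,\ell)\times S$ for every
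$\ell<L$. Hence $(\partial_1y\,|\,d_2\,|\,d_3)=R\in H^1((0,L);\SO)$.

Drop the nonnegative end terms in \eqref{eq:chain} and use \eqref{eq:energy}.
Since $q\ge0$, its integral is weakly lower semicontinuous in $L^2$. Therefore
\[
\lim_{k\to\infty}kE^{(k)}(y^{(k)})\ge\frac12\int_0^Lq(u,v)\md x_1
\ge\frac12\int_0^L\Qrel(R^\top\partial_1R)\md x_1 ,
\]
where the last step follows from \eqref{eq:constraint} and \eqref{eq:Qslab}.
This proves Theorem~\ref{thm:Gamma}(i).\qed

\subsection{Proof of the upper bound}

We first note that $y^{(k)}$ converges to $(y,d_2,d_3)$ if
$F=(\partial_1y\,|\,d_2\,|\,d_3)$ is bounded and
\begin{equation}\label{eq:crit}
\|\nabla_k\yk-F\|_{L^\infty(\Omega_k)}\to0,\qquad \tfrac1kY_0\to y(0).
\end{equation}
Indeed, $\nabla_k\yk$ is then bounded on $\Omega\setminus\Omega_k$ (see
Section~\ref{sec:inter}), and the measure of this set tends to zero. So
$\nabla_k\yk\to F$ in $L^2(\Omega)$, and integration from $x_1=0$ gives
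$\yk\to y$ in $L^2(\Omega)$.

\medskip\noindent 1. \emph{Finite energy.} Let
$R=(\partial_1y\,|\,d_2\,|\,d_3)\in H^1((0,L);\SO)$ and $A=R^\top\partial_1R$.
Lemma~\ref{lem:Qrel} provides $u\in L^2((0,L);X)$ and $g\in L^2((0,L);\R^3)$
such that $v=u+AP+g$ satisfies $q(u,v)=\Qrel(A)$ a.e.

For $f\in L^2(0,L)$, extended by zero, put $\av f_n=k\int_{I_n}f\md x_1$.
Consider the step functions equal to $\av f_n$, respectively $\av f_{n+1}$, on
$I_n$, $n<N$, and to $0$ on $[L_k,L]$. Both converge to $f$ in $L^2$. This is
clear for $f\in C_c(0,L)$, and it extends to all $f$ because the two operations
are linear contractions of $L^2$.

Set $R_n=R(n/k)$ and $c_0=ky(0)$, and define the deformation by
\[
c_{n+1}=c_n+R_n\bigl(e_1+\tfrac1k\av g_n\bigr),\qquad
Y_n=c_n+R_n\bigl(P+\tfrac1k\av u_n\bigr),\quad 0\le n\le N.
\]
Since $R_{n+1}=R_n+\frac1k\av{\partial_1R}_n$, the equations \eqref{eq:frame}
hold with
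\[
u_n=\av u_n,\qquad
v_n=R_n^\top R_{n+1}\av u_{n+1}+R_n^\top\av{\partial_1R}_nP+\av g_n .
\]
As $R$ is uniformly continuous, $R^{(k)}\to R$ uniformly and
$R_n^\top R_{n+1}$ tends to the identity uniformly in $n$. Hence
$u^{(k)}\to u$ and $v^{(k)}\to v$ strongly in $L^2$. In particular, the
framings are bounded. Now \eqref{eq:small} and \eqref{eq:grad} give
\eqref{eq:crit}, so $y^{(k)}$ converges to $(y,d_2,d_3)$.

By \eqref{eq:taylor} and \eqref{eq:small}, the end terms obey
\[
kw_-\bigl(\tfrac1ku_0\bigr)+kw_+\bigl(\tfrac1kv_{N-1}\bigr)
\le C\int_{I_0}|u^{(k)}|^2\md x_1+C\int_{I_{N-1}}|v^{(k)}|^2\md x_1 .
\]
The right-hand side tends to zero by strong convergence. From \eqref{eq:chain}
and \eqref{eq:energy} we conclude that
\[
kE^{(k)}(y^{(k)})\to\frac12\int_0^Lq(u,v)\md x_1=E_{\rm ult}(y,d_2,d_3).
\]

\noindent 2. \emph{Infinite energy.} By (i), any sequence converging to
$(y,d_2,d_3)$ will do, so we only have to see that one exists. If the triple is
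smooth on $[0,L]$, take
\[
Y_n(p)=ky(\tfrac nk)+p_2\,d_2(\tfrac nk)+p_3\,d_3(\tfrac nk),
\qquad p=(p_2,p_3)\in\Lat .
\]
On the $n$-th slab this differs by $O(1/k)$ from an affine map with gradient
$F(n/k)$, so \eqref{eq:interp} gives \eqref{eq:crit}. Smooth triples are dense
in $L^2((0,L);\R^3)^3$, and a diagonal sequence covers the general case. This
proves Theorem~\ref{thm:Gamma}(ii).\qed

\end{document}
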